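# Solving the Mixing Problem on Deformed Conifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** On the Stenzel space $\sum_{i=1}^d z_i^2=\epsilon^2$, the Laplacian mixes harmonics with equal SO($d$) quantum numbers and different R-charges. We treat this mixing analytically for every $d\ge4$ and every representation. We obtain the Green's function for a source at an arbitrary point, both as a quadrature of globally convergent power series and as a series of hypergeometric integrals. The second series converges at a rate independent of the representation, equal to $1/7$ on the deformed conifold. For the Klebanov–Strassler and CGLP backgrounds we bound every spin-2 glueball mass by the spectrum of uncoupled equations. We then prove that the excited states form towers labeled by R-charge, and find their intercepts and first corrections.

## 1 Introduction

Gauge/gravity duality turns questions about certain confining theories into linear problems on smooth manifolds. Two standard supersymmetric examples are the type IIB background of Klebanov and Strassler (KS) [1] and the M-theory background of Cvetič, Gibbons, Lü and Pope (CGLP) [2]. They are warped products of Minkowski space with the $d=4$ and $d=5$ Stenzel spaces [3]. The back-reaction of a mobile brane is given by the Green's function of the internal Laplacian, and the spin-2 masses are the eigenvalues of

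$$\nabla^2\phi=-m^2H\phi\,,\tag{1.1}$$

where $H$ is the warp factor.

The difficulty in both problems is that the radial and angular variables do not separate. It is absent for SO(4) singlets, whose masses were found numerically and by WKB methods [4–6]. Non-singlet masses were estimated using separable approximations to the metric in [7] and, more recently, in [8]. The Green's function is known on the singular conifold [9] and for a source on the two-sphere of the resolved conifold [10]. On the deformed conifold it was approximated near the tip in [11] and studied by harmonic expansion in [12].

The closest work is that of Pufu, Klebanov, Klose and Lin [13], who showed that each representation leads to a finite system of coupled radial equations. For a source on the sphere at the tip they derived these equations and their boundary conditions, but did not solve them. They also computed glueball masses numerically in a finite list of representations and observed that the masses form towers. Their WKB estimate gives the common slope of the towers but does not distinguish one tower from another.

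In this paper we solve the Green's function problem for an arbitrary source. The results are the quadrature (3.5) and the expansion (3.12), whose error bound (3.13) holds in all representations at once. For the glueballs we obtain the bounds (4.2) at every level and the decoupling formulae (4.6) and (4.7) at high levels. These lead to the mass formulae (4.10) and (4.12), which identify each tower with an operator of the ultraviolet theory. Most of this rests on the fact that the failure of separability is controlled by one function $\lambda(\tau)$, which varies only from $1$ to $4/3$ on the deformed conifold.

Section 2 introduces $\lambda$ and gives the angular operators in a general representation. Section 3 treats the Green's function and section 4 the glueballs. Section 5 lists what remains open. The spectral estimates used in section 4 are proved in the appendix.

## 2 The Laplacian on Stenzel spaces

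### 2.1 Coordinates and radial functions

For $d\geq4$ we write $z=\epsilon\,(u\cosh\frac\tau2+iv\sinh\frac\tau2)$, where $\tau\ge0$ and $u,v\in\mathbb R^d$ are orthonormal. The Kähler potential $\mathcal F(\tau)$ of the Ricci flat metric obeys

$$\mathcal F'^{\,d-2}\mathcal F''=\tfrac{d-2}{d-1}\,(\epsilon^2\sinh\tau)^{d-2},\qquad \mathcal F'(0)=0 .$$

We define

$$s=\tanh\tfrac\tau2,\qquad t=s^2,\qquad W=\mathcal F'^{\,d-2},\qquad \lambda=\frac{2s\,\mathcal F''}{\mathcal F'} .$$

The volume form is $2^{1-d}\mathcal F''W\,d\tau\,d\Omega$, where $d\Omega$ is the product of the round measures for $u\in S^{d-1}$ and $v\in S^{d-2}\subset u^\perp$.

We need three non-negative angular operators:

- $Y$ is minus the Laplacian on the sphere swept out by $v$ at fixed $u$.
- $X$ is the same operator with $u$ and $v$ exchanged.
- $Z$ is minus the square of the generator that rotates $u$ into $v$.

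Their sum is the SO($d$) Casimir $\mathcal C$. In the notation of [13], $Z=\mathcal R$ and $X-Y=2\mathcal L$, and the Laplacian derived there becomes

$$-\mathcal F''\,\nabla^2=-\frac4W\,\partial_\tau W\partial_\tau+V,\tag{2.1}$$

$$V=Z+\lambda\Big(X+\frac Yt\Big)=\lambda\big(\mathcal C+Y\operatorname{csch}^2\tfrac\tau2\big)-(\lambda-1)Z .\tag{2.2}$$

The variables would separate if $\lambda$ were identically one.

The Ricci flatness condition gives $1/\lambda=\frac{d-1}{2s}\int_0^\tau(\sinh\tau_1/\sinh\tau)^{d-2}d\tau_1$. Substituting first $\sinh^2\tau_1=r\sinh^2\tau$ and then $r=(1-x)(1-tx)$, we find

$$\frac1\lambda=\frac{d-1}2\int_0^1\frac{r^{(d-3)/2}\,dr}{\sqrt{(1-t)^2+4tr}}=\frac{d-1}2\int_0^1\big[(1-x)(1-tx)\big]^{\frac{d-3}2}dx=\sum_{i\ge0}\kappa_it^i,\tag{2.3}$$

where $\kappa_i=(\frac{3-d}2)_i/(\frac{d+1}2)_i$ in terms of Pochhammer symbols. The second integral shows that $\lambda$ increases with $\tau$, and that

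$$1\le\lambda\le\Lambda\equiv\frac{2(d-2)}{d-1}<2 .\tag{2.4}$$

The first integral shows that $1/\lambda$ has no zeros in the complex disc $|t|<1$. Indeed, the radicand equals $(1-te^{i\gamma})(1-te^{-i\gamma})$ with $\cos\gamma=1-2r$. Both factors lie in the right half plane, so the integrand has positive real part.

At large $\tau$ we have $\lambda=\Lambda+O(e^{-\tau})$ and $W\simeq W_\infty e^{\alpha\tau}$, where $\alpha=(d-2)\Lambda/2$.

### 2.2 Angular operators in a general representation

Functions of $(u,v)$ contain the representations whose Young diagrams have two rows, of lengths $p\ge q\ge0$. Each occurs $N+1$ times, where $N=p-q$, and has $\mathcal C=p(p+d-2)+q(q+d-4)$ [13,14]. For $d=4$, $p=j_L+j_R$ and $q=|j_L-j_R|$, and both chiralities are understood.

Choose independent complex vectors with $\xi^2=\zeta^2=\xi\cdot\zeta=0$, and set

$$P=\xi\cdot u,\qquad Q=\xi\cdot v,\qquad D=(\xi\cdot u)(\zeta\cdot v)-(\zeta\cdot u)(\xi\cdot v).$$

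The highest weight states of the $N+1$ copies are spanned by $P^{N-j}Q^jD^q$ with $0\le j\le N$. Such a monomial is harmonic in $v\in\mathbb R^d$ and homogeneous of degree $\ell=q+j$. The flat Laplacian on $u^\perp$ is $\partial_v^2-(u\cdot\partial_v)^2$, and $u\cdot\partial_vD=0$. Therefore, with the factor $D^q$ left implicit,

$$Y=\ell(\ell+d-3)+P^2\partial_Q^2,\qquad Z=-(P\partial_Q-Q\partial_P)^2,\tag{2.5}$$

and $X$ follows by exchanging $P$ and $Q$.

Thus $Y$ is triangular, with simple eigenvalues $\ell(\ell+d-3)$ for $\ell=q,\dots,p$. We call its unit eigenvectors $e_\ell$, and write $\mathcal V_j$ for the span of those with $\ell\le j$. Since $Z$ raises the degree in $Q$ by at most two,

$$Z\,\mathcal V_j\subset\mathcal V_{j+2}.\tag{2.6}$$

The monomials $(P+iQ)^a(P-iQ)^{N-a}D^q$ are mutually orthogonal and have $Z=(2a-N)^2$. Let $h=q+\frac{d-4}2$. By (2.5), $\mathcal L$ lowers $a$ by one with coefficient $a(a+h)$, and raises it by one with coefficient $(N-a)(N-a+h)$. Hermiticity fixes the relative norms, and in the orthonormal basis

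$$Y=\tfrac12(\mathcal C-Z)-\mathcal L,\qquad \mathcal L_{a-1,a}=\mathcal L_{a,a-1}=\sqrt{a(a+h)(N-a+1)(N-a+1+h)} .\tag{2.7}$$

This extends the matrices given in [13] for $d=4$ and for $q=0$. From now on $X,Y,Z$ and $V$ are real symmetric matrices.

The reflection $a\to N-a$ splits the problem into the even and odd sectors of [13], which we label by $\sigma=0,1$. In sector $\sigma$:

- The eigenvalues of $Z$ are $k^2$ with $k=N,N-2,\dots\ge\sigma$. For $d=4$, $k$ is the absolute value of the R-charge.
- The values of $\ell$ are $\ell_k\equiv p-k+\sigma$.
- In the basis that diagonalizes $Z$, the diagonal elements of $Y$ are

$$Y_{kk}=\tfrac12(\mathcal C-k^2)-(-1)^\sigma\delta_{k1}\tfrac{N+1}2\big(\tfrac{N+1}2+h\big).\tag{2.8}$$

## 3 Green's function

### 3.1 Regular solutions

A harmonic function in a given representation is described by a vector $f(\tau)$ satisfying $4(Wf')'=WVf$. After division by $\lambda W$, this equation reads

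$$4f''+\frac{2(d-2)}sf'-\Big[\mathcal C-Y+\frac Yt\Big]f+\Big(\frac1\lambda-1\Big)(4f''-Zf)=0 .\tag{3.1}$$

Put $f=\sum_jc_js^j$. Since $2\partial_\tau=(1-s^2)\partial_s$, we have $4f''=\sum_j b_js^j$ with

$$b_j=(j+2)(j+1)c_{j+2}-2j^2c_j+(j-1)(j-2)c_{j-2}.$$

The coefficient of $s^j$ in (3.1) then gives

$$\begin{aligned}\big[(j+2)(j+d-1)-Y\big]c_{j+2}={}&\big[2j^2+(d-2)j+\mathcal C-Y\big]c_j-(j-1)(j-2)c_{j-2}\\&-\sum_{i\ge1}\kappa_i\,\big(b_{j-2i}-Zc_{j-2i}\big).\end{aligned}\tag{3.2}$$

For each $\ell$ we start from $c_\ell=e_\ell$, with all lower coefficients zero, and apply (3.2) for $j=\ell,\ell+2,\dots$.

The matrix on the left is singular whenever $j+2$ is an allowed value of $\ell$, which could in principle force logarithms. This does not happen. If $c_i\in\mathcal V_i$ for all $i\le j$, then (2.6) places the right side in $\mathcal V_j$. The matrix is positive definite on $\mathcal V_j$, so there is a unique solution $c_{j+2}\in\mathcal V_j$, and the induction continues.

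Because $1/\lambda$ has no zeros in the unit disc, the only singularity of (3.1) in $|s|<1$ is a regular singular point at the origin. A formal power series solution at such a point converges up to the nearest other singularity [15]. Our series $f_\ell(\tau)$ therefore converge on the whole Stenzel space. The corresponding functions are bounded at the tip, which has codimension at least three, so they are smooth harmonic functions. We collect them in the matrix

$$\Phi(\tau)=\sum_{\ell=q}^pf_\ell(\tau)\,e_\ell^T .\tag{3.3}$$

As an example, take the even sector of $[j_L,j_R]=[1,1]$ for $d=4$. In the basis $k=2,0$ we have $e_0=(\sqrt2,1)/\sqrt3$ and $e_2=(1,-\sqrt2)/\sqrt3$, and (3.2) yields

$$f_0=\big(1+\tfrac43t+\tfrac43t^2\big)e_0-\tfrac{2\sqrt2}{105}t^2e_2+O(t^3),\qquad f_2=\big(t+\tfrac{36}{35}t^2\big)e_2+O(t^3).$$

To this order $f_0+\frac{2\sqrt2}3f_2=(\sqrt2\cosh\tau,1)/\sqrt3$. This is the radial profile of the harmonic function $(\xi\cdot z)^2+(\xi\cdot\bar z)^2$, which checks the recursion.

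### 3.2 A source at an arbitrary point

Let $G$ be the solution of $-\nabla^2G=\delta$ that vanishes at infinity. Our sign is opposite to that of [13]. Let $\mathcal Y_{Ia}$ be harmonics orthonormal with respect to $d\Omega$, where $I$ labels a state in the representation and $a$ labels the copy. Then

$$G(z,z')=2^{d-1}\sum_{p,q}\sum_{I,a,b}\mathcal G_{ab}(\tau,\tau')\,\mathcal Y_{Ia}(u,v)\,\overline{\mathcal Y_{Ib}(u',v')} .\tag{3.4}$$

The sum converges as a distribution. For $\tau\ne\tau'$ it converges uniformly in the angles, because $G$ is then smooth on the product of the two orbits.

The radial kernel is regular at the tip, decays at infinity, and obeys $(-4\partial_\tau W\partial_\tau+WV)\mathcal G=\delta(\tau-\tau')$. Reduction of order gives

$$\boxed{\;\mathcal G(\tau,\tau')=\Phi(\tau)\,S\big(\max(\tau,\tau')\big)\,\Phi(\tau')^T,\qquad S(\tau)=\int_\tau^\infty\frac{d\tau_1}{4W}\,\big(\Phi^T\Phi\big)^{-1}\;}\tag{3.5}$$

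To justify this formula, note that every regular solution satisfies

$$\big(W(|f|^2)'\big)'=2W\big(|f'|^2+\tfrac14f^TVf\big)\ge0 ,$$

so $|f|$ is non-decreasing. It follows that $\Phi$ is invertible for $\tau>0$, that $\Phi^T\Phi$ is non-decreasing, and that the integral $S$ converges. It also follows that no nonzero regular solution decays, so the kernel is unique.

The Wronskian $W(\Phi^T\Phi'-\Phi'^T\Phi)$ is constant and vanishes at the tip. Using this, direct substitution shows that $\Psi=\Phi S$ solves the radial equation. Monotonicity gives $\|\Phi S\Phi^T\|\le\int_\tau^\infty d\tau_1/4W$, and $\Phi^{-1}$ is bounded at large $\tau$, so $\Psi$ decays. Finally, the jump of $\partial_\tau\mathcal G$ at $\tau=\tau'$ is $\Phi S'\Phi^T=-1/4W$, as required.

For a source at the tip, $\Phi(0)$ vanishes unless $q=0$, in which case $\Phi(0)=e_0e_0^T$. Up to normalization, the solution of the coupled equations posed in [13] is therefore $\Phi(\tau)S(\tau)e_0$.

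### 3.3 Expectation values of mesonic operators

The expectation values are the coefficients of the decaying modes of $G$ at large $\tau$. In the basis (2.7), define the diagonal matrix

$$\omega=\tfrac12\sqrt{\alpha^2+\Lambda\mathcal C-(\Lambda-1)Z}\,.\tag{3.6}$$

Since $Z\le\mathcal C$, adjacent entries of $\omega$ differ by at most $\Lambda-1$. The coupling between channels is tridiagonal and of order $e^{-\tau}$. Substituting $f=e^{(\pm\omega-\alpha/2)\tau}g$ therefore gives

$$g''\pm2\omega g'=O\big(e^{-(2-\Lambda)\tau}\big)\,(|g|+|g'|).$$

The coefficient on the right is integrable. With the upper sign, Gronwall's inequality shows that every $g$ has a limit. With the lower sign, iterating the integral equation from infinity produces a solution with any prescribed limit, and these exhaust the $N+1$ decaying solutions. In both cases $g'\to0$.

Hence $\mathcal M=\lim e^{(\alpha/2-\omega)\tau}\Phi$ and $\mathcal N=\lim e^{(\alpha/2+\omega)\tau}\Psi$ exist. The identity $4W(\Phi'^T\Psi-\Phi^T\Psi')=1$ becomes $8W_\infty\mathcal M^T\omega\,\mathcal N=1$. Thus $\mathcal M$ is invertible and

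$$\lim_{\tau\to\infty}e^{(\omega+\alpha/2)\tau}\,\mathcal G(\tau,\tau')=\frac{\omega^{-1}}{8W_\infty}\,\big[\Phi(\tau')\mathcal M^{-1}\big]^T .\tag{3.7}$$

Each expectation value is a regular harmonic function of the brane position. For the chiral operators it is a holomorphic polynomial. For the unprotected operators it is given by the series (3.3) and the constant matrix $\mathcal M$.

### 3.4 An expansion uniform in the representation

The matrices in (3.5) grow with $N$, and we have not estimated how many terms of (3.3) are needed in a large representation. We now give a second solution that comes with a uniform error bound. It applies the classical device of expanding an elliptic operator about a comparable one [16]. What is special here is that there is a nearby operator that is exactly solvable.

The quadratic form of the radial operator is

$$E[f]=\int_0^\infty d\tau\,\Big[W\big(4|f'|^2+f^TZf\big)+\lambda W f^T\big(X+Y/t\big)f\Big].\tag{3.8}$$

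Let $\theta=\Lambda/2$. The relation $\mathcal F'^{\,d-1}=(2s/\lambda)\,\mathcal F'^{\,d-2}\mathcal F''$ shows that the following weight is elementary:

$$\bar W\equiv\frac{1+\Lambda}2\Big(\frac\lambda\Lambda\Big)^\theta W=\bar W_0\,\sinh^{d-2}\tfrac\tau2\,\cosh^{(d-3)\theta}\tfrac\tau2,\qquad \bar W_0=2^{d-3-\theta}(1+\Lambda)\,\epsilon^{(2d-4)\theta}.$$

Define $E_0$ by replacing both $W$ and $\lambda W$ in (3.8) with $\bar W$. By (2.4), the ratios $W/\bar W$ and $\lambda W/\bar W$ lie between $2/(1+\Lambda)$ and $2\Lambda/(1+\Lambda)$. Since $X,Y,Z\geq0$,

$$\big|E[f]-E_0[f]\big|\le\rho\,E_0[f],\qquad \rho=\frac{\Lambda-1}{\Lambda+1}=\frac{d-3}{3d-5}.\tag{3.9}$$

The angular part of $E_0$ is $\mathcal C+Y\operatorname{csch}^2\frac\tau2$, which is diagonal in the basis $e_\ell$. In the variable $-\sinh^2\frac\tau2$, each channel obeys a hypergeometric equation. Set

$$\mu_\ell=\ell+\tfrac{d-3}2,\qquad\omega_0=\sqrt{\alpha^2+\mathcal C},\qquad a_\pm=\tfrac12(\ell+\alpha\pm\omega_0).$$

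The regular and decaying solutions are

$$\begin{aligned}\varphi^<_\ell&=\sinh^\ell\tfrac\tau2\;{}_2F_1\big(a_+,a_-;1+\mu_\ell;-\sinh^2\tfrac\tau2\big),\\ \varphi^>_\ell&=\sinh^{-\alpha-\omega_0}\tfrac\tau2\;{}_2F_1\big(a_+,a_+-\mu_\ell;1+\omega_0;-\operatorname{csch}^2\tfrac\tau2\big).\end{aligned}\tag{3.10}$$

Evaluating their Wronskian at infinity gives the Green's function of $E_0$:

$$g_\ell(\tau,\tau')=\frac{\Gamma(a_+)\,\Gamma(1+\mu_\ell-a_-)}{4\bar W_0\,\Gamma(1+\mu_\ell)\,\Gamma(1+\omega_0)}\;\varphi^<_\ell\big(\min(\tau,\tau')\big)\,\varphi^>_\ell\big(\max(\tau,\tau')\big).\tag{3.11}$$

Now work in the Hilbert space with inner product $E_0$. By (3.9), $E(f,\tilde f)=E_0(f,(1-T)\tilde f)$ with $\|T\|\le\rho$. The vector $\mathbf g_{\ell\tau}=g_\ell(\cdot,\tau)e_\ell$ represents evaluation of the $\ell$-th component at $\tau$, so its squared norm is $g_\ell(\tau,\tau)$. The true kernel represents the same evaluation with respect to $E$. Consequently

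$$\mathcal G_{\ell\ell'}(\tau,\tau')=\sum_{n\geq0}\mathcal G^{(n)}_{\ell\ell'},\qquad\mathcal G^{(n)}_{\ell\ell'}=E_0\big(\mathbf g_{\ell\tau},T^n\mathbf g_{\ell'\tau'}\big).\tag{3.12}$$

The first term is $\delta_{\ell\ell'}g_\ell$. Each later term follows from the previous one by a single explicit integral,

$$\mathcal G^{(n+1)}_{\ell\ell'}(\tau,\tau')=(E_0-E)\big(\mathbf g_{\ell\tau},\,\mathcal G^{(n)}(\cdot,\tau')e_{\ell'}\big).$$

The Cauchy–Schwarz inequality gives, for all $p,q,\ell,\ell'$ and all $\tau,\tau'>0$,

$$\boxed{\;\Big|\mathcal G_{\ell\ell'}-\sum_{n<M}\mathcal G^{(n)}_{\ell\ell'}\Big|\le\frac{\rho^M}{1-\rho}\sqrt{g_\ell(\tau,\tau)\,g_{\ell'}(\tau',\tau')}\;}\tag{3.13}$$

Here $\rho=1/7$ for $d=4$ and $\rho=1/5$ for $d=5$, and $\rho<1/3$ in every dimension.

One may also sum over representations first. As forms on the Stenzel space, $E$ and $E_0$ have smooth coefficients. This holds at the tip because $\lambda-1=O(t)$ and the operators $tZ$, $Y$ and $\mathcal C$ are smooth there. For complex $|\gamma|<1/\rho$, the form $E_0+\gamma(E-E_0)$ is coercive and its inverse is holomorphic in $\gamma$. Interior elliptic estimates, applied in each argument, show that the kernel of the inverse is smooth and holomorphic in $\gamma$ for $z\ne z'$. By Cauchy's estimate, the $n$-th term of the series for $G(z,z')$ is $O(\rho_1^{\,n})$ for any $\rho_1>\rho$, locally uniformly away from the source.

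## 4 Glueball masses

In a fixed representation and sector, (1.1) becomes

$$-\frac4W(Wf')'+Vf=m^2H\mathcal F''f .\tag{4.1}$$

Up to constant factors, the KS and CGLP warp factors are, respectively [1,2,13],

$$H\propto\int_\tau^\infty\!dr\,\frac{r\coth r-1}{\sinh^2r}(\sinh r\cosh r-r)^{1/3},\qquad H\propto\int_\tau^\infty\!\frac{\sinh r\;dr}{(2+\cosh r)^{3/4}(1+\cosh r)^{5/2}} .$$

Both are smooth, even and positive.

### 4.1 Bounds at every level

Let $V_1=\lambda(\mathcal C+Y\operatorname{csch}^2\frac\tau2)$. Replacing $V$ by $V_1$ in (4.1) gives one uncoupled equation for each $\ell$. Denote their combined spectrum by $M_1\le M_2\le\cdots$, and the true masses by $m_1\le m_2\le\cdots$.

Since $0\le Z\le\mathcal C$, (2.2) implies $V_1/\Lambda\le V_1/\lambda\le V\le V_1$. The min-max principle then gives

$$\Lambda^{-1/2}M_j\le m_j\le M_j\tag{4.2}$$

for every $j$ and every representation. The factor on the left is $\sqrt3/2$ for KS and $\sqrt{2/3}$ for CGLP.

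### 4.2 Decoupling at high excitation

To go further, we bring (4.1) to Schrödinger form. Define

$$w=\tfrac12\sqrt{H\mathcal F''},\qquad x=\int_0^\tau w\,d\tau_1,\qquad L=x(\infty),\qquad y=L-x,\qquad\psi=\sqrt{Ww}\,f .$$

With $\beta=-w'/w$, we obtain $-\partial_x^2\psi+U\psi=m^2\psi$ on $0<x<L$, where

$$U=\frac{V}{4w^2}+U_0,\qquad U_0=\frac1{4w^2}\Big[\Big(\frac{W'}W\Big)^2-\beta^2+2\Big(\frac{W'}W-\beta\Big)'\Big].\tag{4.3}$$

The functions $w$ and $W/\tau^{d-2}$ are smooth, even and positive. Near the tip, therefore,

$$U=\frac{\boldsymbol\mu^2-\frac14}{x^2}+O(1),\qquad\boldsymbol\mu^2=Y+\tfrac14(d-3)^2 .\tag{4.4}$$

The eigenvalues of $\boldsymbol\mu$ are the $\mu_\ell\ge\frac12$. At the other end, $y^2U$ tends to a matrix that is diagonal in $k$. Its entries are $\nu_k^2-\frac14$, with $\nu_k\geq\frac32$ given in (4.8) and (4.11) below. Regularity and normalizability select the solutions that lie in $H^1_0(0,L)$.

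The two singular terms do not commute. However, the $\mu_\ell$ in one sector differ by even integers. A short wave is therefore reflected from the tip with the same leading phase in every channel, and this suggests treating $Y$ and $Z$ as if they commuted.

Let $\tilde m_{n,k}$, with $n=0,1,\dots$, be the spectrum of the single equation (4.1) with

$$\tilde V_k=\lambda\big[\mathcal C+\ell_k(\ell_k+d-3)\operatorname{csch}^2\tfrac\tau2\big]-(\lambda-1)k^2 .\tag{4.5}$$

The true and uncoupled Schrödinger potentials differ by a constant matrix times the function $\varpi=\lambda\operatorname{csch}^2\frac\tau2/4w^2$. This function is $x^{-2}+O(1)$ at the tip. In both backgrounds it is $O(y^{-2/3})$ at the other end, as follows from the forms of $w$ given below. These are the hypotheses of appendix A.3.

We conclude that the true masses, counted with multiplicity, can be matched one-to-one with the pairs $(n,k)$ so that

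$$m_{n,k}^2=\tilde m_{n,k}^2+O(1).\tag{4.6}$$

Here and below, $n\to\infty$ in a fixed representation.

The bounded term can be computed. Call $k$ non-resonant if $\nu_k-\nu_{k'}\notin2\mathbb Z$ for every other $k'$ in the sector. The squares $\nu_k^2$ are distinct rational numbers, so this is automatic when $\nu_k$ is irrational. Let $\langle F\rangle$ denote the limit of $L^{-1}\int_\delta^{L-\delta}F\,dx$ as $\delta\to0$, after the $1/\delta$ term is discarded. For non-resonant $k$, appendix A.4 gives

$$m_{n,k}^2=\tilde m_{n,k}^2+\langle\varpi\rangle\big[Y_{kk}-\ell_k(\ell_k+d-3)\big]+o(1).\tag{4.7}$$

With (2.8), a single number $\langle\varpi\rangle$ thus accounts for the mixing in all non-resonant towers of a given background. The appendix also shows that, on compact subintervals of $(0,L)$, the components $\psi_{k'}$ with $k'\ne k$ are $O(1/n)$ relative to the amplitude of $\psi_k$. In this sense the highly excited states have a definite absolute R-charge.

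### 4.3 The type IIB background

For KS, $w\propto(\tau-\frac14)^{1/2}e^{-\tau/3}[1+O(\tau e^{-2\tau})]$, and this expansion may be differentiated. Hence

$$\beta=\tfrac13-\tfrac1{2\tau}+O(\tau^{-2}),\qquad y=\frac w\beta\big[1+O(\tau^{-2})\big].$$

Write the $k$-th uncoupled potential as $(\nu_k(y)^2-\frac14)/y^2$, and let $\omega_k$ be the entry of (3.6) with $Z=k^2$. Equation (4.3) gives $\nu_k(y)=\omega_k/\beta+O(\tau^{-2})$. Its limit is

$$\nu_k=\Delta_k-2=\sqrt{4+3\,\mathcal C-\tfrac34k^2},\tag{4.8}$$

where $\Delta_k$ is the known dimension of the dual spin-2 operator [13,17]. Keeping the first correction,

$$\nu_k(y)=\nu_k\Big(1+\frac3{2\tau}\Big)+O(\tau^{-2}),\qquad\tau=3\ln\frac1y+O\Big(\ln\ln\frac1y\Big).\tag{4.9}$$

We apply the one-channel formula (A.5), whose error is the integral (A.3). Since $d\tau/d\ln y$ is bounded at small $y$, (4.9) gives

$$\big|\nu_k(r/m)^2-\nu_k(1/m)^2\big|=O\Big(\frac{1+|\ln r|}{\ln^2m}\Big)\qquad\text{for }r\le\sqrt m .$$

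The range $r>\sqrt m$ contributes $O(m^{-1/2})$ to (A.3), so the total error is $O(1/\ln^2m)$. Combining this with (4.6) and $\mu_\ell=\ell+\frac12$, we obtain

$$\boxed{\;\frac L\pi\,m_{n,k}=n+\frac{\Delta_k+p-k+\sigma}2-\frac14+\frac{\Delta_k-2}{4\ln n}+O\Big(\frac{\ln\ln n}{\ln^2n}\Big)\;}\tag{4.10}$$

This holds for every $k$, resonant or not. The leading term is the WKB slope of [6,13]. The intercept is fixed by the operator dimension, and the $1/\ln n$ term comes from the cascade. Even and odd towers with the same $k$ are asymptotically displaced by half a level spacing, so there is no parity doubling.

For example, the even sector of $[1,1]$ has two towers. They have $\Delta=7$ and $\Delta=2+2\sqrt7$, with intercepts $\frac{13}4$ and $\frac74+\sqrt7$. By (4.7), mixing shifts their squared masses by $+2\langle\varpi\rangle$ and $-2\langle\varpi\rangle$. The odd sector has one tower, with intercept $\frac{15}4$. Similarly, the five even towers seen numerically in [13] for $[\frac92,\frac92]$ correspond to $k=9,7,5,3,1$.

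### 4.4 The CGLP background

For CGLP, $w\propto e^{-3\tau/4}[1+O(e^{-\tau})]$, and this expansion may again be differentiated. Thus $e^{-\tau}=O(y^{4/3})$. Near $y=0$, $U=\operatorname{diag}(\nu_k^2-\frac14)/y^2+O(y^{-2/3})$, where

$$\nu_k=\Delta_k-\tfrac32=\tfrac16\sqrt{81+24\,\mathcal C-8k^2}.\tag{4.11}$$

We may therefore take the comparison potentials in appendices A.3 and A.4 to be the exactly solvable ones (A.4), with $\mu=\ell_k+1$ and $\nu=\nu_k$. Their finite-part averages vanish. For non-resonant $k$ this gives

$$\boxed{\begin{aligned}m_{n,k}^2={}&\frac{\pi^2}{L^2}\Big(n+\frac{\Delta_k+p-k+\sigma}2+\frac14\Big)^2\\&+\langle U_0\rangle+\Big\langle\frac\lambda{4w^2}\Big\rangle\mathcal C-\Big\langle\frac{\lambda-1}{4w^2}\Big\rangle k^2+\langle\varpi\rangle Y_{kk}+o(1)\end{aligned}}\tag{4.12}$$

For resonant $k$ the first line is unchanged and the second is replaced by $O(1)$. All three coefficients of the quadratic growth of $m^2$ are thus determined, in every non-resonant tower, by $L$ and four integrals that do not depend on the representation.

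## 5 Discussion

We have constructed the Green's function on Stenzel spaces for an arbitrary source, with an explicit truncation error in each representation. We have also shown that mixing changes the squared glueball masses by a bounded amount relative to the uncoupled equations (4.5), and we have computed this amount away from resonances.

Several questions remain open. Our formulae for the Green's function are convergent series and quadratures, and we have no closed form for the matrix $\mathcal M$ in (3.7). The estimates (3.13) and (4.2) are uniform in the representation, but the remainders in sections 4.2–4.4 are not. The regime in which $n$ and $p$ grow together therefore needs a different method. We have also treated only the minimally coupled scalar. Inequalities like (3.9) may be useful for the vector and tensor operators that enter the back-reaction of a localized anti-brane.

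## A Spectral estimates

Matrix Sturm–Liouville problems with a Bessel singularity at one end were analyzed by Bondarenko [18]. We need non-commuting singularities at both ends, including integer indices and an index that varies logarithmically, so we give a direct argument. In this appendix primes denote $\partial_x$.

All potentials below are real symmetric, continuous on $(0,L)$, bounded below, and $O(x^{-2}+y^{-2})$. By Hardy's inequality, the associated form on $H_0^1$ is comparable to that of the Dirichlet Laplacian. The spectrum is therefore discrete, with $m_j$ of order $j$, and each eigenvalue is continuous in $U$ for the norm $\sup x^2y^2\|U\|$.

We call a solution *regular* at an endpoint if it is in $H^1$ near that point and vanishes there. At $x=0$, say, $\psi/x$ and $\psi'$ are then square integrable. Boundary terms bilinear in regular solutions thus vanish along a sequence approaching the endpoint.

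### A.1 Reflection at the tip

Let $\psi$ be a real solution of $\psi''=(U-m^2)\psi$ with $m$ large, and put $e=|\psi|^2+|\psi'|^2/m^2$. We always normalize $e(L/2)=1$. Since $|e'|\le\|U\|e/m$, we have $e=O(1)$ on $[1/m,L-1/m]$.

Suppose $\psi$ is regular at $0$. Integrating by parts on $(0,1/m)$ gives

$$\int|\psi'|^2\le O(m)+\big(m^2+O(1)\big)\int|\psi|^2,\qquad\text{while}\qquad\int|\psi|^2\le\frac1{2m^2}\int|\psi'|^2 .$$

Hence $\int|\psi'|^2=O(m)$, and $\psi=O(1)$ up to the endpoint. The same argument applies at $x=L$.

Now assume that $U=(\boldsymbol\mu^2-\frac14)/x^2+O(1)$ at the tip, where the eigenvalues $\mu_i\ge\frac12$ of $\boldsymbol\mu$ are congruent modulo 2. We use the standard expansion

$$\hat J_\mu(r)\equiv\sqrt{\tfrac{\pi r}2}\,J_\mu(r)=\sin\Big(r-\frac{\pi\mu}2+\frac\pi4+\frac{\mu^2-1/4}{2r}\Big)+O(r^{-2}),$$

which may be differentiated. Set $\vartheta=mx-\frac\pi2\mu_1+\frac\pi4$, and define

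$$\mathsf p=\psi'\sin\vartheta-m\psi\cos\vartheta,\qquad\mathsf q=\psi\sin\vartheta+\frac{\psi'}m\cos\vartheta .$$

The Wronskian of $\hat J_{\boldsymbol\mu}(mx)$ with $\psi$ vanishes at the tip and has bounded derivative, so it is $O(x)$. The leading phases of the different $\mu_i$ differ by multiples of $\pi$. Therefore

$$\mathsf p=-\frac{\boldsymbol\mu^2-\frac14}{2x}\,\mathsf q+O(x)+O\Big(\frac1{mx^2}\Big),\qquad\frac1m\le x\le\frac L2 .\tag{A.1}$$

We refer to $(\psi_i,\psi_i'/m)$ at $x=L/2$ as the *data* of the component $\psi_i$. By (A.1), the data of every component lie within $O(1/m)$ of the same line, namely $\mathsf p_i=0$.

### A.2 One channel

For a scalar potential of this type, define $\nu(y)^2=y^2U+\frac14$, and assume that $\nu(y)\to\nu>1$ as $y\to0$. Let $\psi$ be regular at $y=0$. We take its Wronskian with $\hat J_{\nu(1/m)}(my)$, which is $O(\min(1,(my)^{3/2}))$. Integrating from $y=0$ to $y=L/2$ gives

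$$\frac{\psi'}m\sin\bar\vartheta+\psi\cos\bar\vartheta=O(\eta),\qquad\bar\vartheta=\frac{mL}2-\frac\pi2\nu(1/m)+\frac\pi4,\tag{A.2}$$

where

$$\eta(m)=\frac1m+\int_0^{mL/2}\min\big(r^{-1/2},r^{-2}\big)\,\big|\nu(r/m)^2-\nu(1/m)^2\big|\,dr .\tag{A.3}$$

By dominated convergence, $\eta\to0$.

An eigenfunction satisfies both (A.1) and (A.2), which forces $\sin(\vartheta+\bar\vartheta)=O(\eta)$ at $x=L/2$. Thus $mL/\pi-\frac12(\mu+\nu(1/m)+1)$ is within $O(\eta)$ of an integer.

To identify the integer, interpolate linearly between $U$ and the Pöschl–Teller potential

$$\frac{\pi^2}{4L^2}\bigg[\frac{\mu^2-\frac14}{\sin^2(\pi x/2L)}+\frac{\nu^2-\frac14}{\cos^2(\pi x/2L)}\bigg],\tag{A.4}$$

whose spectrum is $m=\frac\pi L\big(n+\frac{\mu+\nu+1}2\big)$ for $n=0,1,\dots$. The estimates are uniform along the interpolation and the $n$-th eigenvalue is continuous, so for large $n$ the integer cannot change. Hence

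$$\frac L\pi m_n=n+\frac{\mu+\nu(1/m_n)+1}2+O\big(\eta(m_n)\big).\tag{A.5}$$

### A.3 Several channels

Let $\tilde U=\operatorname{diag}(\tilde U_1,\dots,\tilde U_K)$. Each entry is as in section A.2, with indices $\mu_i$ and $\nu_i$, and the $\mu_i$ are congruent modulo 2. Let

$$U=\tilde U+\frac{\boldsymbol\mu^2-\operatorname{diag}(\mu_i^2)}{x^2}+B,$$

where $\boldsymbol\mu$ is symmetric with eigenvalues $\mu_i$, and $B$ is bounded near $x=0$ and $O(y^{-2/3})$ near $y=0$. We show that the ordered masses of $U$ and $\tilde U$ satisfy $m_j-\tilde m_j=O(1/j)$, which is (4.6).

Let $\psi$ be an eigenfunction of $U$ with mass $m$. Let $\chi_i^0$ and $\chi_i^L$ be normalized solutions of the $i$-th uncoupled equation at the same $m$, regular at $x=0$ and at $x=L$ respectively.

By (A.1), the data of $\psi_i$ and of $\chi^0_i$ lie within $O(1/m)$ of the same line. The Wronskian of $\chi_i^L$ with $\psi_i$ has derivative $\chi_i^L\,[(U-\tilde U)\psi]_i$, whose integral over $(L/2,L)$ is $O(1)$. So the data of $\psi_i$ also lie within $O(1/m)$ of the line through the data of $\chi_i^L$.

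For some $i$, the data of $\psi_i$ have length at least $K^{-1/2}$. For that $i$, after a choice of sign, the data of $\chi_i^0$ and $\chi_i^L$ differ by $O(1/m)$. The estimate on $e'$ extends this agreement to $[L/4,3L/4]$.

Joining the two solutions on that interval with a fixed smooth cutoff gives a function $\chi$ in the domain of the uncoupled operator. Its norm is bounded below, and $\|(-\partial_x^2+\tilde U_i-m^2)\chi\|=O(1)$. By the spectral theorem, $m$ is within $O(1/m)$ of an uncoupled mass.

It remains to count states. Deform $U$ to $\tilde U$ by scaling $B$ to zero and rotating $\boldsymbol\mu$ to $\operatorname{diag}(\mu_i)$ along a path in SO($K$). The preceding estimate is uniform along this path. Every large $m_j$ therefore stays in a fixed $O(1/m)$ neighborhood of the uncoupled spectrum.

By (A.5), a distant interval of length $\pi/2L$ contains at most $K$ uncoupled masses. The connected components of the neighborhood thus have length $O(1/m)$. Since $m_j$ is continuous, it cannot leave its component, and it equals $\tilde m_j$ at the end of the path. This proves the claim.

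### A.4 The constant term

Suppose that $\nu_i-\nu_{i'}\notin2\mathbb Z$ for all $i'\ne i$. Let $\psi$ have mass $m=m_{n,i}$, and let $\tilde\psi$ be the uncoupled eigenfunction with mass $\tilde m=\tilde m_{n,i}$.

For $i'\ne i$, (A.2) and (A.5) show that the two lines constraining the data of $\psi_{i'}$ meet at an angle bounded away from zero. These data are therefore $O(1/m)$. The potential is bounded on compact subintervals of $(0,L)$ and $m-\tilde m=O(1/m)$. On such intervals, after a choice of signs,

$$\psi_{i'}=O(1/m),\qquad\psi_i=\sin\vartheta+O(1/m),\qquad\tilde\psi=\sin\vartheta+O(1/m),$$

and the same estimates hold for the derivatives divided by $m$, with $\cos\vartheta$ in place of $\sin\vartheta$.

Fix a small $\delta>0$. Green's identity reads

$$(m^2-\tilde m^2)\int_\delta^L\tilde\psi\,\psi_i\,dx=\int_\delta^L\tilde\psi\,[(U-\tilde U)\psi]_i\,dx+\big(\tilde\psi\psi_i'-\tilde\psi'\psi_i\big)\Big|_{x=\delta}.$$

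The wavefunctions are bounded and $U-\tilde U$ is integrable on $(\delta,L)$. By the Riemann–Lebesgue lemma, the two integrals tend to $\frac12(L-\delta)$ and $\frac12\int_\delta^L(U-\tilde U)_{ii}\,dx$.

Equation (A.1) applies to $\tilde\psi$ with the same $m$, because the bounded constant $m^2-\tilde m^2$ can be absorbed in its potential. The boundary term equals $\tilde{\mathsf q}\,\mathsf p_i-\tilde{\mathsf p}\,\mathsf q_i$, and (A.1) evaluates it as

$$-\frac{(\boldsymbol\mu^2)_{ii}-\mu_i^2}{2\delta}+O(\delta)+o(1).$$

This cancels the pole of the second integral. Letting $n\to\infty$ and then $\delta\to0$, we obtain

$$m_{n,i}^2-\tilde m_{n,i}^2\;\longrightarrow\;\big\langle(U-\tilde U)_{ii}\big\rangle ,$$

which gives (4.7) and (4.12).
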